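# Efficient Algorithms for Approximate Two-Point Distance Queries in Three Dimensions

Claude

*Autonomous unpublished manuscript*

# Part I. Introduction and Notation

## I.1 Introduction

The algorithmic study of shortest paths among obstacles in space began with M. Sharir and A. Schorr [22] and C. Papadimitriou [20]. It owes much to J. Canny, J. Choi, K. Clarkson, S. Har-Peled, J. Reif, J. Sellen and C. Yap. See [3, 5, 7, 8, 14] and the survey [19].

Often the obstacles stay fixed while the endpoints change. One would then like to examine the obstacles once, and afterwards report the distance between any two points at almost no cost. Efficient approximate solutions of this **two-point query problem** are known in the plane [17, 24] and on polyhedral surfaces [1, 11]. They rely on two-dimensional topology. In space, obstacles can imitate any finite metric [15], and to our knowledge the problem has remained open. We solve it here.

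Let $\mathcal T$ be a set of $n\ge2$ closed triangles in $\mathbb R^3$, any two of which meet in a common vertex, in a common edge, or not at all. Let $U$ be the complement of their union. For $x,y\in U$, let $\rho(x,y)\in[0,\infty]$ be the infimum of the lengths of paths in $U$ from $x$ to $y$. Solid polyhedral obstacles are represented by their triangulated boundaries.

A **simplex** is a vertex, edge or triangle of $\mathcal T$. Let $\Delta$ be the diameter of the union of the triangles, let $\delta$ be the least distance between disjoint simplices, and set $\Phi=\max(4,\Delta/\delta)$. If the vertices have $L$-bit integer coordinates, then $\log\Phi=O(L)$.

Fix $0<\epsilon\le1/2$. The letters $c,C$ stand for positive absolute constants, and $\tilde O$ hides a fixed power of $\log(n/\epsilon)$. Our computer is a real RAM with square roots. We distinguish the *one-time work*, the *storage* retained afterwards, and the *query work*.

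Computing $\rho(x,y)$ exactly is NP-hard [5]. For fixed $\epsilon$, Clarkson [8] approximates a single distance with roughly $n^2$ operations. The closest earlier result to ours is due to Har-Peled [14], and requires one endpoint to be known in advance.

> **Single-Source Algorithm [14].**
> **Data:** The obstacles, $\epsilon$, and a point $x$.
> **Result:** A structure, of size roughly $n^2$ for fixed $\epsilon$, that receives $y$ and returns $\rho(x,y)$ to relative error $\epsilon$ with query work $O(\log(n/\epsilon))$.

Our main result lets both endpoints vary.

> **Two-Point Algorithm.**
> **Data:** $\mathcal T$ and $\epsilon$.
> **Result:** A structure that receives any $x,y\in U$ and returns a number between $(1-\epsilon)\rho(x,y)$ and $(1+\epsilon)\rho(x,y)$.

**Theorem 1.** *The Two-Point Algorithm can be carried out with*
$$\text{storage }\ \tilde O(\epsilon^{-9}n^2\log\Phi)\qquad\text{and}\qquad\text{query work }\ \tilde O(\epsilon^{-3}\log\log\Phi).$$
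*The one-time work is randomized, with expectation polynomial in $n$, $1/\epsilon$ and $\log\Phi$. All answers are correct.*

We do not know whether $\Phi$ can be removed from Theorem 1, and we make no attempt to optimize the one-time work. A much simpler argument removes $\Phi$ at the price of a larger power of $n$.

**Theorem 2.** *The Two-Point Algorithm can also be carried out with one-time work and storage $(n/\epsilon)^C$, and query work $C\log(n/\epsilon)$.*

In the *set disjointness problem*, one stores sets of total size $N$ and is asked whether two of them meet. The Strong Set Disjointness Conjecture [13] asserts that query work $T$ requires storage $N^2/T^2$, up to logarithmic factors. If it holds, the next result shows that the exponent $2$ in Theorem 1 is optimal.

**Theorem 3.** *Set disjointness for total size $N$ reduces to the two-point query problem with $n=O(N)$, $\Phi=N^{O(1)}$ and $\epsilon=1/4$, using one distance query per disjointness query.*

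Here is an outline of the proof of Theorem 1. We work at one lengthscale, say $1$, and allow an additive error $\epsilon$. There are three ingredients.

- **Tilt.** Take a line as the vertical axis. In a cube of fixed size centered on it, weight each triangle by how far it and its edges are from vertical. Let $W$ be the total weight. A strongly tilted simplex soon leaves the vicinity of the axis, so the sum of $W$ over the cubes along the line is $O(n)$.
- **Hubs.** If $W=0$, the cube is the product of a planar domain and an interval, and planar separators apply. Our Main Lemma says that in general they fail only on account of about $W$ points. Thus $b$ points in the cube need about $b(1+W)$ stored distances, rather than $b^2$.
- **Sampling.** One line therefore serves, with storage about $nb$, all nearby queries that have at most $b$ edges in their vicinity. About $n/b$ lines suffice to reach the queries that have about $b$ such edges.

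The difficulty lies in the Main Lemma. Even a small tilt can greatly change the distances through a fine maze. We control this by a radius function that is almost constant in the vertical direction. The precise definitions follow.

## I.2 Notation and Preliminaries

Let $M=M(\mathcal T)$ be the completion of $(U,\rho)$, with infinite distances allowed. It is $\mathbb R^3$ slit along the triangles. Each point of $M$ lies *over* a point of $\mathbb R^3$. The two sides of a triangle give two closed subsets of $M$, called **faces**, each isometric to the triangle. The edges of faces are called **ridges**. Every point of $M\setminus U$ lies on a face. We write $\bar\rho=\min(\rho,1)$; this is a metric.

**(1)** A point of $M$ that is not over a vertex has a neighborhood of one of three kinds: a ball in $U$; a half-ball bounded by a face; or a wedge of angle in $(0,2\pi]$, whose spine is a ridge and whose walls are two faces.

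Cut space by the plane of each triangle and by the three perpendicular planes through its edges. This makes $M$ a finite complex of closed convex polyhedral **cells**, computable with polynomial work. The three-dimensional cells are called **chambers**. Their number is $N_0=O(n^3)$. In particular, closed balls in $M$ are compact, and points at finite distance are joined by a shortest path.

**(2)** A shortest path consists of $O(n)$ segments and bends only on ridges.

Indeed, it is straight away from the ridges by (1), and straight between its first and last visits to any one ridge.

We will use various orthonormal coordinate systems, always calling the third coordinate the **height**. Let $M_z$ be the part of $M$ at height $z$. For $p,q\in M_z$, let $d(p,q)$ be the least length of a path in $M_z$ between them. Such paths are *horizontal*, and (2) holds for shortest horizontal paths too. By the Arzelà–Ascoli theorem, $d$ is lower semicontinuous, also as the height varies. So is the horizontal distance to a closed set.

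**(3)** If no vertex has height $z$, then $M_z$ is a plane slit along finitely many segments. Opening the slits embeds it topologically in the plane.

We pass from local to global estimates as follows.

**(4)** Let $g$ be lower semicontinuous and $G$ continuous on $[0,1]$, with $g(0)\le G(0)$. Suppose that whenever $t<1$ and $g(t)\le G(t)$, we have $g(t+h)-g(t)\le G(t+h)-G(t)$ for small $h>0$. Then $g\le G$.

This holds because $\{g\le G\}$ is closed and contains a right neighborhood of each of its points below $1$.

To remove degeneracies from the algorithms, we translate $\mathcal T$ by a generic infinitesimal vector [12]. Thus our grid points miss the triangles, and our grid lines and query rays miss the edges. Since $\rho$ is continuous on each component of $U$, this does not affect the answers.

# Part II. Tools

## II.1 Portals in Planar Graphs

The following construction is due to Thorup [23] and Klein [16].

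**Lemma 1.** *Let $G$ be a planar graph with $N$ vertices and positive edge lengths, and let $0<\eta<1$. Each vertex $u$ can be given a set $P(u)$ of at most $C\eta^{-1}\log(2N)$ vertices, so that every walk of length at most $10$ from $u$ to $v$ passes within distance $\eta$ of a vertex of $P(u)\cap P(v)$.*

**Proof.** Treat each component $G_0$ separately. A rooted spanning tree of a planar graph has two root paths whose removal leaves components with at most two thirds of the vertices [18]. Apply this to a shortest path tree of $G_0$.

On each of the two paths, choose a maximal $\eta$-separated set of vertices. For $u\in G_0$, put into $P(u)$ the chosen vertices within $G_0$-distance $11$ of $u$. There are at most $C/\eta$, since the paths are shortest paths. Delete the paths and recurse.

The recursion has depth $O(\log(2N))$. A given walk lies in a single component until the first stage at which it meets a deleted path. That stage supplies the required vertex. ∎

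## II.2 Finding a Triangle or an Edge

Rays and cubes in this section are parallel to the original coordinate axes.

**Lemma 2.** *With polynomial one-time work, storage $\tilde O(n^2)$ and query work $\tilde O(1)$, we can do the following.*

*(a) Given a ray, find the first face it hits, if any.*

*(b) For a fixed $s>0$ and a fixed set of edges, given $x$, find one of these edges that meets the cube of half-side $s$ centered at $x$, if any.*

**Proof.** We use Chazelle's hierarchical cuttings [6]. For $m$ lines in the plane and a suitable constant $a>1$, these are $O(\log m)$ successively refined partitions. The $i$-th has $O(a^{2i})$ pieces, each crossed by at most $ma^{-i}$ lines and having $O(1)$ children. The pieces of the last partition are crossed by no line.

Given $m$ half-planes, attach to each piece those that contain it but not its parent. The squares of the sizes of these lists sum to $O(m^2\log m)$. The half-planes containing a query point form $O(\log m)$ lists. By repeating the construction inside each list, we can impose any fixed number of half-plane conditions, losing only powers of $\log m$.

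For (a), project along the ray. Three conditions select the triangles whose projections contain a given point. In any reported list, the projections have a convex common interior, over which the order of the triangles is constant. Use binary search in each list.

For (b), apply Helly's theorem to intervals of parameters along an edge. It shows that the edge meets the cube if and only if their projections meet in all three coordinate planes. This amounts to at most $18$ half-plane conditions on projections of $x$. ∎

**Lemma 3.** *Let $x,y\in U$ with $|x-y|\le1$, and suppose no ridge is within $\rho$-distance $6$ of $x$. If the segment $xy$ meets a triangle first hit by one of the six axis-parallel rays from $x$, then $\bar\rho(x,y)=1$. Otherwise $\rho(x,y)=|x-y|$.*

**Proof.** Let $B$ be the closed ball of radius $\sqrt3$ about $x$. Suppose a segment from $x$ first meets the obstacles at a point of $B$ on a triangle $\sigma$. Then the section of $B$ by the plane of $\sigma$ lies in the relative interior of $\sigma$. Otherwise we could continue along a face to a ridge, with total length at most $3\sqrt3<6$.

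If $xy$ meets no triangle, there is nothing to prove. Otherwise let it first meet one, $\sigma$, at $p$. It crosses the interior of $\sigma$ transversally. By (2), a shortest path of length at most $1$ from $x$ would be straight. Hence $\rho(x,y)>1$.

Some axis-parallel ray from $x$ meets the plane of $\sigma$ at a point $q\in B$. Suppose it hits another triangle $\sigma'$ first. The plane of $\sigma'$ separates $x$ from $q$, so the relative interior of $\sigma'$ meets $xp$ or $pq$. This is impossible, since $p$ is the first contact and $pq\subset\sigma$. ∎

## II.3 A Crude Algorithm

We use a grid in the manner of [20]. For a single pair of points, convex covers and the radius $t$ below are used similarly in [4]; see also [3].

Let $x,y\in M$ and $0<h<s$. Cover the cube of half-side $s$ about $x$ by a grid of cubes of side $h$, centered at $x$. A *node* is a pair $(A,q)$, where $A$ is a cell, $\{x\}$ or $\{y\}$, and $q$ is a grid cube meeting $A$. Link two nodes if their sets lie in a common chamber. The length of the link is $2h$ plus the distance between the centers of the cubes. Let $\rho^*$ be the distance in this graph from the nodes of $x$ to those of $y$.

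**Lemma 4.** *We have $\rho(x,y)\le\rho^*$. If $\rho(x,y)\le s$, then $\rho^*\le\rho(x,y)+4N_0h$.*

**Proof.** For the first assertion, choose a point of $A$ over $q$ for each node, and use the convexity of chambers.

For the second, follow a shortest path. Choose a chamber containing its next short piece, jump to the last point of the path in that chamber, and repeat. There are at most $N_0$ jumps. Each intermediate point lies in a cell common to two successive chambers. Replacing the points by nodes adds at most $4h$ per jump. ∎

**Proof of Theorem 2.** Let $x\ne y$. Consider chains of chambers leading from $x$ to $y$. Let $t\ge|x-y|_\infty$ be least such that, in some chain, every two successive chambers share a cell within $\ell_\infty$-distance $t$ of $x$. If there is no chain, then $\rho(x,y)=\infty$. Otherwise
$$t\le\rho(x,y)\le4N_0t.$$
So Lemma 4, with $s=4N_0t$ and $h=\epsilon t/(4N_0)$, gives relative error at most $\epsilon$.

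The $\ell_\infty$-distance from a point to a cell is a maximum of polynomially many affine functions. The number $t$ is either $|x-y|_\infty$ or the distance from $x$ to a cell. Which one it is depends only on the order of these numbers and on the chambers containing $x$ and $y$. A grid cube meets a set exactly when its center, which is $x$ plus $t$ times a fixed vector, is within $\ell_\infty$-distance $h/2$ of that set.

Hence the signs of $(n/\epsilon)^C$ affine functions of $(x,y)$ determine an affine formula for $t$, the graph, and its link lengths divided by $t$. On each piece of the resulting arrangement in $\mathbb R^6$, we store $\rho^*$ as an affine function. Point location among $m$ hyperplanes in fixed dimension takes polynomial one-time work and $O(\log m)$ query work [6]. ∎

# Part III. Threads

## III.1 Tilts and Weights

Fix a coordinate system. The **tilt** $\theta(\tau)$ of a simplex $\tau$ is the least $|v|$ over $v\in\mathbb R^2$ such that $(v,1)$ is parallel to $\tau$. Write $v_\tau$ for the minimizer. Vertices and horizontal simplices have infinite tilt.

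Let $Q$ be a closed box. The **weight** of a triangle $\sigma$ relative to $Q$ is
$$w(\sigma)=\min\bigl(1,\ \max\{\theta(\tau):\tau\subset\sigma\text{ a simplex},\ \tau\cap Q\ne\emptyset\}\bigr).$$
It is zero if $\sigma$ misses $Q$. Both faces of $\sigma$ receive this weight. Let $W(Q)$ be the total weight of all faces. For a path $\gamma$, let $w(\gamma)$ be the total weight of the faces that it meets.

For the rest of Part III, assume that all weights are less than $1$. In particular, $Q$ contains no vertex.

Starting from $p\in M$, move upward with velocity $(0,1)$ while in $U$. On reaching a face over $\sigma$, stay on it and use velocity $(v_\sigma,1)$. On reaching a ridge over an edge $e$, stay on it and use velocity $(v_e,1)$. Move downward from $p$ by the same rule with the opposite velocities.

The resulting polygonal path is the **thread** of $p$. We write $p[z]$ for its point at height $z$, and use it only over the interior of $Q$. Its horizontal speed is at most the largest weight.

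## III.2 The Variation Lemma

**Lemma 5 (Variation Lemma).** *Let $D$ be $\rho$ or $d$. Let $p(t),q(t)$ move in $M$ with constant velocities $(a,\zeta),(b,\zeta)\in\mathbb R^2\times\mathbb R$, at equal heights if $D=d$. Suppose a $D$-shortest path $\gamma$ from $p(0)$ to $q(0)$ lies over the interior of $Q$. Then for small $t>0$,*
$$D(p(t),q(t))\le D(p(0),q(0))+t\bigl(|a|+|b|+16|\zeta|\,w(\gamma)\bigr).$$

**Proof.** The path meets each ridge in a point, in a segment, or not at all. Mark the ends of these intersections and the two ends of $\gamma$. By (1), each open segment between consecutive marks lies in $U$, in the interior of a face, or in a ridge.

Move every mark along its thread, changing its height by $\zeta t$. For small $t$, the segments between the moved marks still lie in $M$. A segment in a face stays in that face, because its ends do. A segment whose interior lies in $U$ points strictly into the ball, half-ball or wedge at each end, and this persists. Its remaining part is a compact subset of $U$.

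Join $p(t)$ to the moved first mark by a segment, and do likewise for $q(t)$. These segments lie in $M$, since balls and half-balls are convex and a wedge is star-shaped about each point of its spine. If $D=d$, the whole new path is horizontal.

All the vertical displacements are equal. The length therefore increases by at most
$$t(|a|+|b|)+2t|\zeta|\sum_i\theta_i,$$
where $\theta_i$ is the horizontal speed of the thread at the $i$-th mark. This speed vanishes for a mark in $U$, and is at most the weight of any face containing the mark. A face contains at most eight marks. Hence $\sum_i\theta_i\le8w(\gamma)$. ∎

# Part IV. The Main Lemma

## IV.1 Statement of the Main Lemma

Fix a coordinate system. Let $Q=[-20,20]^3$ and $W=W(Q)$. The weights are now unrestricted.

**Lemma 6 (Main Lemma).** *Assume the following.*

- **(A1)** $0<\eta\le10^{-3}$.
- **(A2)** *$Y$ is a set of at most $Cn\eta^{-3}$ points of $M$ over $[-4,4]^3$, and every point of $M$ over that cube is within $\rho$-distance $\eta$ of $Y$.*

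*Then there are sets $H\subset Y$ and $L(u)\subset Y$, for $u\in Y$, with these properties.*

- **(C1)** $\#L(u)\le C\eta^{-3}\log(n/\eta)$.
- **(C2)** $\#H\le CW\eta^{-6}\log(n/\eta)$.
- **(C3)** *If $u,v\in Y$ lie over $[-3,3]^3$ and $\rho(u,v)\le1$, then some $a\in L(u)\cap(L(v)\cup H)$ satisfies*
$$\rho(u,a)+\rho(a,v)\le\rho(u,v)+C\eta.$$

The proof occupies the rest of Part IV.

## IV.2 Setup for the Proof

Set $\kappa=10^{-4}\eta$ and $\lambda=100\eta$. A triangle or face is **fast** if its weight is at least $\kappa$. There are at most $W/\kappa$ fast faces.

Delete the fast triangles, and let $M'$ be the slit space of the remaining ones. Write $d'$ for its horizontal distance. Part III applies to $M'$. Threads through points over $[-7,7]^3$ are defined for $|z|\le8$ and stay over $[-8,8]^3$.

The identity on $U$ extends to a map $\phi:M\to M'$ that preserves lengths of paths. Suppose $p$ lies over the interior of $Q$ and on no fast face. Its ball, half-ball or wedge is unaffected by the deletion. Thus $\phi$ identifies neighborhoods of $p$ and $\phi(p)$, and $p$ is the only preimage of $\phi(p)$. Since $M$ is complete, we obtain the following.

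**(5)** A polygonal path in $M'$ starting at $\phi(p)$, over the interior of $Q$, lifts to a path in $M$ starting at $p$, at least until the lift reaches a fast face.

On the part of each fast face over $[-7,7]^3$, choose an $\eta$-dense set of $O(\eta^{-2})$ **base points**. For each base point $p$, call the thread of $\phi(p)$ a **guard**, and give it weight $\kappa$.

**(6)** There are at most $CW\eta^{-3}$ guards.

Guards obstruct no paths. They record, at every height, where the deleted triangles were.

## IV.3 The Radius Function

An *object* is a face of $M'$ or a guard. For $p\in M'$ over $[-8,8]^3$, consider the least $t$ such that the objects within $d'$-distance $t$ of $p$ have total weight at least $\kappa$. Let $r(p)=\min(t,\lambda)$, with $r(p)=\lambda$ if there is no such $t$. Thus:

**(7)** The objects at $d'$-distance strictly less than $r(p)$ from $p$ have total weight less than $\kappa$.

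The function $r$ is lower semicontinuous, being formed from the distances to objects by finitely many maxima and minima.

**Lemma 7.** *Along a polygonal path in $M'$ over $[-8,8]^3$, the function $r$ changes by at most the length of the horizontal projection plus $49\kappa$ times the total variation of height.*

**Proof.** Let $p(t)$ move from $p$ with velocity $(a,\zeta)$. We claim that
$$r(p(t))\le r(p)+t(|a|+49\kappa|\zeta|)$$
for small $t>0$. This is clear if $r(p)=\lambda$.

Otherwise, take any object within distance $r(p)$ of $p$, and a shortest horizontal path $\gamma$ to it. By (7), the faces that $\gamma$ meets before its last point have total weight less than $\kappa$. The last point lies on at most two faces, each of weight less than $\kappa$. So $w(\gamma)<3\kappa$.

Move that last point within the object, with vertical velocity $\zeta$ and horizontal speed at most $\kappa|\zeta|$. By Lemma 5, the distance to the object grows by at most $t(|a|+49\kappa|\zeta|)$. The objects considered have total weight at least $\kappa$, so the claim follows.

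Now apply (4) to the path and to its reverse. ∎

For $p\in M$, write $r(p)$ for $r(\phi(p))$. Lemma 7 has these consequences for points over $[-7,7]^3$.

**(8)** If $\rho(p,q)\le1$, then $|r(p)-r(q)|\le\rho(p,q)+\eta$.

**(9)** Along a thread, $r$ varies by at most $\eta$.

**(10)** On a fast face, $r\le2\eta$.

For (10), note that $r$ vanishes at the base points, and use (8).

## IV.4 Good Points and Terminals

Call $p\in Y$ **good** if $r(p)\ge50\eta$, and **bad** otherwise. By (5), (9) and (10), the thread of a good point lifts to $M$ for $|z|\le5$. We denote the lift by $p[z]$. Then $r(p[z])\ge49\eta$. By (8) and (10), no fast face is within distance $40\eta$ of $p[z]$.

**Lemma 8.** *Let $p,q$ be good, and let $|z|\le5$.*

*(a) If $\rho(p,q)\le3\eta$, then $d(p[z],q[z])\le4\eta$.*

*(b) If $d(p[z],q[z])\le10\eta$ and the heights of $p,q$ differ by at most $2\eta$, then $\rho(p,q)\le14\eta$.*

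**Proof.** It suffices to argue in $M'$. The short paths we produce lift by (5), and end at the correct points by uniqueness of preimages. By (7), a horizontal path of length less than $49\eta$ starting on the thread of $p$ has weight less than $\kappa$.

For (a), let one point travel along a shortest path from $p$ to $q$, and then along the thread of $q$ to height $z$. Let a second point travel on the thread of $p$, always at the same height as the first. Their horizontal distance starts at zero. The total variation of height is at most $11$. Lemma 5 and (4) bound the horizontal distance throughout by
$$3\eta+18\kappa\cdot11<4\eta.$$

For (b), follow both threads from height $z$ to the height of $q$. In the same way, their horizontal distance stays below $11\eta$. The remaining part of the thread to $p$ has length at most $3\eta$. ∎

Choose **levels** $z_1,\dots,z_K\in[-4,4]$, with $K\le C/\eta$, that are $\eta$-dense in $[-4,4]$ and avoid the heights of the vertices. Assign to each point of $Y$ a level within $\eta$ of its height. Define
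$$B_k=\{p\in M_{z_k}: p\text{ lies over }[-5,5]^3,\ r(p)<\lambda\}.$$

**Lemma 9.** *There is a set $T_k\subset B_k$ of at most $CW\eta^{-3}$ points such that every point of $B_k$ is within $d$-distance $3\lambda$ of $T_k$.*

**Proof.** It suffices to bound the size of any subset of $B_k$ with pairwise $d$-distances greater than $3\lambda$; a maximal one then serves as $T_k$. Consider the closed $d$-balls of radius $\lambda$ about its points. They are more than $\lambda$ apart.

A face meets $M_{z_k}$ in at most a segment, and so meets at most $C/\lambda$ of the balls. Hence at most $CW/(\kappa\lambda)$ balls meet faces of total weight at least $\kappa$.

Any other ball meets no fast face. By (5), $\phi$ identifies it with a horizontal ball in $M'$. Since $r<\lambda$ at its center, that ball meets a guard. These balls are disjoint in $M'$, by uniqueness of preimages. Each guard has just one point at height $z_k$, so (6) completes the count. ∎

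We call the points of the sets $T_k$ **terminals**.

## IV.5 Completing the Proof

Fix $k$. Consider the terminals in $T_k$ and the points $p[z_k]$ with $p$ good. Join every two of them by a shortest horizontal path in $M$, when one exists. By (2) and (3), the union is a planar graph $G_k$ with at most $(n/\eta)^C$ vertices. Let $P_k(\cdot)$ be the sets given by Lemma 1.

For each vertex $\omega$ of $G_k$, form a set $S_k(\omega)\subset Y$ containing

- a point of $Y$ nearest to $\omega$ in the metric $\rho$; and
- for each level, one good point $a$ assigned to that level with $d(a[z_k],\omega)\le5\eta$, if there is one.

Thus $\#S_k(\omega)\le K+1$. For good $u$, set
$$L(u)=\bigcup_k\ \bigcup_{\omega\in P_k(u[z_k])}S_k(\omega).$$
Let $H_0$ contain a nearest point of $Y$ to each terminal and to each base point, and set
$$H=H_0\cup\bigcup_k\ \bigcup_{t\in T_k}\ \bigcup_{\omega\in P_k(t)}S_k(\omega).$$

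Suppose $u$ is bad. Follow the thread of $\phi(u)$ toward the level $z_k$ of $u$, lifting it by (5). If the lift reaches a fast face, then $u$ is within $3\eta$ of a base point. Otherwise it ends in $B_k$, by (9), and $u$ is within $C\eta$ of a terminal. Since $u\in Y$, in both cases some point of $H_0$ is within $C\eta$ of $u$. Let $L(u)$ consist of that point.

Conclusions (C1) and (C2) follow from Lemmas 1 and 9 and from (6).

To prove (C3), let $\gamma$ be a shortest path from $u$ to $v$. By (A2), there are points
$$u=y_0,\ y_1,\ \dots,\ y_m=v$$
of $Y$, each within $\eta$ of $\gamma$, with $\rho(y_i,y_{i+1})\le3\eta$ and $m\le\lceil1/\eta\rceil$. It is enough to find $a\in L(u)\cap(L(v)\cup H)$ within $C\eta$ of some $y_i$.

*Case 1: $u$ is bad.* The single point of $L(u)$ will do.

*Case 2: all the $y_i$ are good.* Fix any $k$. By Lemma 8(a), $G_k$ contains a walk through $y_0[z_k],\dots,y_m[z_k]$ whose legs have length at most $4\eta$. Its total length is at most $5$.

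Lemma 1 gives $\omega\in P_k(u[z_k])\cap P_k(v[z_k])$ with $d(y_i[z_k],\omega)\le5\eta$ for some $i$. Hence $S_k(\omega)$ contains a good point $a$, assigned to the level of $y_i$, with $d(a[z_k],y_i[z_k])\le10\eta$. By Lemma 8(b), $\rho(a,y_i)\le14\eta$. Also $a\in L(u)\cap L(v)$.

*Case 3: $y_0,\dots,y_j$ are good and $y_{j+1}$ is bad.* This time let $z_k$ be the level of $y_j$. By (8) and (9), $r(y_j[z_k])<55\eta$. So $y_j[z_k]\in B_k$, and there is a terminal $t\in T_k$ within $d$-distance $3\lambda$ of it.

Take the walk through $y_0[z_k],\dots,y_j[z_k]$ and add a last leg to $t$. Its length is less than $10$, so it passes within $\eta$ of some $\omega\in P_k(u[z_k])\cap P_k(t)$. Note that $S_k(\omega)\subset L(u)\cap H$.

If $\omega$ is within $\eta$ of a leg other than the last, we find $a\in S_k(\omega)$ as in Case 2. Otherwise, by our choice of level,
$$\rho(\omega,y_j)\le\eta+3\lambda+2\eta.$$
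The point of $Y$ nearest to $\omega$ that we placed in $S_k(\omega)$ is then within $C\eta$ of $y_j$.

This proves the Main Lemma. ∎

# Part V. Algorithms

Throughout this part, $\eta\le10^{-3}$ is the reciprocal of an integer and is comparable to $c\epsilon$, for a small enough $c$.

## V.1 Queries in One Cube

> **Algorithm 1 (Cube).**
> **Data:** A coordinate system, and a set $X$ of at most $Cn\eta^{-3}$ points of $M$ over $[-3,3]^3$. Let $W=W([-20,20]^3)$.
> **Result:** A structure that receives $u,v\in X$ and returns $\bar\rho(u,v)$ to within $C\eta$. Its storage is $\tilde O(\#X\,(\eta^{-3}+W\eta^{-6}))$, and its query work is $\tilde O(\eta^{-3})$.

*Explanation.* Cut $[-4,4]^3$ into $O(\eta^{-3})$ cubes of diameter at most $\eta/2$. Let $Y$ consist of $X$, the centers of the cubes, and a point from each nonempty intersection of a face with a cube. Moving from any point toward the center of its cube, we either arrive or hit a face. So (A2) holds.

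By Lemma 4, we compute numbers $\tilde\rho\ge\rho$ on $Y\times Y$, with $\tilde\rho\le\rho+\eta$ whenever $\rho\le C$. Call $a\in Y$ *admissible* for $(u,v)$ if
$$\tilde\rho(u,a)+\tilde\rho(a,v)\le\tilde\rho(u,v)+C\eta,$$
where the constant exceeds that of (C3) by $2$.

The Main Lemma shows that small hub labels, in the sense of [9], exist. We find comparable ones by rounding a linear program; compare [2]. Let $\ell_1$ be the bound in (C1), and $\ell_2$ the sum of the bounds in (C1) and (C2), both rounded up. Seek $\alpha_{ua},\beta_{va}\in[0,1]$, for $u,v\in X$ and $a\in Y$, such that
$$\sum_a\alpha_{ua}\le\ell_1,\qquad\sum_a\beta_{va}\le\ell_2,$$
$$\sum_{a\text{ admissible for }(u,v)}\min(\alpha_{ua},\beta_{va})\ge1\quad\text{whenever }\tilde\rho(u,v)\le1.$$
This is a linear program of polynomial size with small integer coefficients. The indicators of $L(u)$ and $L(v)\cup H$ show that it is feasible.

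Solve it, choose independent uniform $t_a\in[0,1]$, and let $\Lambda=C\log\#Y$. Set
$$L^-(u)=\{a:t_a\le\Lambda\alpha_{ua}\},\qquad L^+(v)=\{a:t_a\le\Lambda\beta_{va}\}.$$
A required pair has no admissible point in $L^-(u)\cap L^+(v)$ with probability at most $e^{-\Lambda}$. By Chernoff's bound, with high probability all these sets have sizes at most $C\Lambda\ell_1$ and $C\Lambda\ell_2$, respectively. We check both properties and repeat if necessary. The expected work is polynomial.

Store the sets as sorted lists, with the corresponding values of $\tilde\rho$. Given $(u,v)$, look up each $a\in L^-(u)$ in $L^+(v)$. Return the minimum of $1$ and the sums $\tilde\rho(u,a)+\tilde\rho(a,v)$ found.

The answer is at least $\bar\rho(u,v)$. If $\tilde\rho(u,v)\le1$, it is at most $\rho(u,v)+C\eta$. Otherwise $\rho(u,v)>1-\eta$, and the answer is again accurate. ∎

## V.2 Queries Near One Line

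Let $\mathcal T(x)$ be the set of triangles having an edge that meets the cube of half-side $40$ about $x$, in the original coordinates.

> **Algorithm 2 (Line).**
> **Data:** A line $\ell$ and a number $b\ge1$.
> **Result:** A structure that receives $x,y\in U$ with $\operatorname{dist}(x,\ell)\le1$, $|x-y|\le1$ and $\#\mathcal T(x)\le b$, and returns $\bar\rho(x,y)$ to within $C\eta$. Its storage is $\tilde O(nb\eta^{-9})$, and its query work is $\tilde O(\eta^{-3})$.

*Explanation.* Take $\ell$ as the vertical axis. For $k\in\mathbb Z$, let $Q_k$ and $Q_k^0$ be the cubes of half-sides $20$ and $3$ about $(0,0,k)$. Put $W_k=W(Q_k)$.

Two points of a simplex $\tau$ whose heights differ by $h>0$ are at least $\theta(\tau)h$ apart horizontally. So $\tau$ meets at most $C(1+1/\theta(\tau))$ of the cubes $Q_k$. Since a triangle contains seven simplices, we obtain

**(11)** $\displaystyle\sum_kW_k\le Cn$.

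**Blocks.** The *grid lines* are the vertical lines through $\eta\mathbb Z^2\cap[-3,3]^2$. Partition $\mathbb Z$ into $O(n\eta^{-2})$ intervals, called **blocks**, with two properties.

**(12)** The set of simplices meeting $Q_k$ is the same for all $k$ in a block.

**(13)** If a block $I$ has more than one element, then $\sum_{k\in I}W_k\le\eta$, and no grid line meets a triangle at a height within $5$ of $I$.

Property (12) needs two cuts per simplex. Each crossing of a grid line with a triangle needs $O(1)$ cuts. By (11), another $O(n/\eta)$ greedy cuts give the bound on the sums.

Keep the blocks for which at most $b$ triangles have an edge meeting $Q_k$. In each kept block choose one element $k_0$, its **station**.

**The set $X$ at a station.** Call a face *relevant* if it has a point over $Q_{k_0}^0$ that can be joined to a ridge by a path over $Q_{k_0}$.

**(14)** There are at most $Cb$ relevant faces.

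To see this, note that at most $2b$ faces have a ridge meeting $Q_{k_0}$. So at most $2b$ components of the part of $M$ over $Q_{k_0}$ contain ridge points. Fix such a component, and consider its other relevant faces.

Each of these contains a whole plane section of $Q_{k_0}$, and the component lies in front of it. The sections are disjoint, and each lies in front of all the others. It follows that the parts of $Q_{k_0}$ strictly behind these faces are disjoint. Indeed, a segment from a point behind both $f$ and $f'$ to the section of $f$ would cross the section of $f'$ behind $f$.

Each such part contains a half-ball of radius $17$, because the face meets $Q_{k_0}^0$. So there are $O(1)$ such faces per component, proving (14).

Let $X$ consist of the points of $\eta\mathbb Z^3$ in $Q_{k_0}^0$, and one point from each nonempty intersection of a relevant face with a cube of that grid in $Q_{k_0}^0$. Then $\#X\le Cb\eta^{-3}$. Apply Algorithm 1, with the origin moved to the station. By (11), the total storage is
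$$\tilde O\bigl(b\eta^{-3}(n\eta^{-2}\cdot\eta^{-3}+n\eta^{-6})\bigr)=\tilde O(nb\eta^{-9}).$$

**The query.** Let $z$ be the height of $x$. Find by binary search the block $I$ containing an integer $k$ nearest to $z$. The cube $Q_k$ lies within distance $40$ of $x$, so $I$ was kept. Let $k_0$ be its station. Set $\mu=0$ if $I=\{k_0\}$, and $\mu=k_0-z$ otherwise.

Choose $g$ within $\eta$ of $x$ such that $g+(0,0,\mu)\in\eta\mathbb Z^3$. Walk from $x$ toward $g$ along three segments parallel to the original axes, using Lemma 2(a), and stop if a face is hit. We reach a point $x^*$ with $\rho(x,x^*)\le2\eta$. Either $x^*=g$, or $x^*$ lies on a known face. Define $y^*$ in the same way.

If $\mu=0$, set $\hat x=x^*$ and $\hat y=y^*$. Otherwise, Part III applies in the box $\bigcup_{k\in I}Q_k$. Its total weight is $W_{k_0}$ by (12), and $|\mu|W_{k_0}\le\eta$ by (13). Move $x^*,y^*$ along their threads through height $\mu$, to points $\hat x,\hat y$.

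This takes $O(1)$ operations: a point on a face stays on that face, and a point on a grid line meets no triangle, by (13). Horizontal displacements are at most $\eta$, so $\hat x,\hat y$ lie over $Q_{k_0}^0$. Lemma 5 and (4), applied in both directions, give the following.

**(15)** Let $p\in\{x^*,y^*\}$, and let $q\in M$ be within Euclidean distance $7$ of $p$. Moving both along their threads through height $\mu$ changes $\min(\rho(p,q),10)$ by at most $18\eta$.

Suppose each of $\hat x,\hat y$ is a grid point or has a relevant known face. A table lookup gives points of $X$ within $2\eta$ of them. By (15), Algorithm 1 then returns $\bar\rho(x,y)$ to within $C\eta$.

Suppose instead that the face of $\hat x$ is not relevant. Then no ridge is within distance $10$ of $\hat x$. Threads that start on ridges stay on ridges, so (15) shows that no ridge is within distance $6$ of $x$. Lemma 3 answers the query. The same argument applies to $\hat y$. ∎

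## V.3 Queries at One Scale

> **Algorithm 3 (Scale).**
> **Data:** A number $s>0$.
> **Result:** A structure that receives $x,y\in U$ and returns $A_s(x,y)$ with
> $$|A_s(x,y)-\min(\rho(x,y),s)|\le\epsilon s/6.$$
> Its storage is $\tilde O(n^2\epsilon^{-9})$, and its query work is $\tilde O(\epsilon^{-3})$.

*Explanation.* Rescale so that $s=1$. We use a hierarchy of hitting sets, as in [25].

The set $\mathcal T(x)$ is determined by the signs of $O(n)$ affine functions of $x$, so it takes $O(n^3)$ values. For $0\le j\le\log_2n$, the greedy algorithm finds a set $\mathcal S_j$ of at most $Cn2^{-j}\log n$ triangles that meets every $\mathcal T(x)$ of size at least $2^j$.

For each edge $e$ of a triangle in $\mathcal S_j$, choose $O(1)$ lines parallel to $e$, so that every point within distance $70$ of $e$ is within distance $1$ of one of them. Apply Algorithm 2 to each line, with $b=2^{j+1}$. Also apply Lemma 2(b) to the edges of $\mathcal S_j$. The storage is
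$$\tilde O\Bigl(\sum_jn2^{-j}\cdot n2^{j+1}\eta^{-9}\Bigr)=\tilde O(n^2\epsilon^{-9}).$$

Given $x,y$, return $1$ if $|x-y|>1$. Otherwise find the largest $j$ for which $\mathcal S_j$ meets $\mathcal T(x)$. If there is none, then $\mathcal T(x)$ is empty and Lemma 3 applies. If there is one, then $\#\mathcal T(x)<2^{j+1}$, and we have found an edge of $\mathcal S_j$ within distance $70$ of $x$. One of its lines answers the query. ∎

## V.4 Computing the Distance (Main Algorithm)

We now prove Theorem 1. Set $\delta'=\delta/(10\Phi)$ and $s_j=2^j\delta'/10$. Apply Algorithm 3 at the scales $s_0,\dots,s_J$, where $J$ is least with $s_J\ge Cn\Delta/\epsilon$. Then $J=O(\log(n\Phi/\epsilon))$, which gives the stated storage and one-time work.

Call a query **long** at scale $s$ if $A_s\ge s/2$, and **short** otherwise. A long query has $\rho\ge s/3$. A short query has $\rho<s$.

**Intermediate distances.** Suppose the query is long at $s_0$ and short at $s_J$. Binary search finds a scale $s$ at which it is long, while it is short at $2s$. Return $A_{2s}$. The error is at most $\epsilon s/3\le\epsilon\rho$.

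**Large distances.** Suppose the query is long at $s_J$. We store the component of $M$ containing each face. One ray from each of $x,y$ then identifies its component; a ray that hits nothing starts in the unbounded one. If the components differ, return $\infty$.

Otherwise return $|x-y|$. To justify this, suppose the segment $xy$ meets the obstacles. Replace the part between its first and last contacts by a shortest path. By (2), that path has $O(n)$ segments, each of length at most $\Delta$. Hence
$$0\le\rho(x,y)-|x-y|\le O(n\Delta)\le\epsilon\rho(x,y).$$

**Small distances.** Suppose the query is short at $s_0$, so that $\rho(x,y)<s_0$. We use the following observation.

**(16)** Suppose the obstacles agree, in the open ball $B(o,R)$, with a cone of apex $o$. Let $|x-o|,|y-o|\le R/2$ and $\rho(x,y)<R/2$. Dilate $x,y$ about $o$ until the farther one is at distance $R/2$. Then $\rho(x,y)$ is multiplied by the dilation factor.

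Indeed, $x$ and $y$ are joined inside the ball. Before and after the dilation, paths passing close to $o$ therefore join them with length arbitrarily close to $|x-o|+|y-o|\le R$. A path leaving the ball has length at least $R$. So both distances equal the corresponding distances in the complement of the whole cone, which are homogeneous.

First suppose a vertex $o$ is within $\delta/8$ of $x$. Lemma 2(b), with half-side $\delta/8$, detects this, since any edge it returns must end at $o$. Apply (16) with $R=\delta$, and query again. We are done unless the new query is also short at $s_0$. In that case the new $x$ is at distance between $\delta/2-s_0$ and $\delta/2$ from $o$. So we may assume that $x$ is farther than $\delta/8$ from every vertex.

Next apply Lemma 2(b) with half-side $s_0$. If it finds no edge, then $\rho(x,y)=|x-y|$ by (2). If it finds $e$, let $o$ be the point of $e$ nearest to $x$. Then $|x-o|\le2s_0$, and $o$ is farther than $\delta/10$ from every vertex.

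We claim that $B(o,\delta')$ meets only simplices containing $e$. A simplex disjoint from $e$ is at distance at least $\delta$. Suppose a simplex $\tau$ shares just a vertex $v$ with $e$, and let $q\in\tau$. Dilate $o$ and $q$ about $v$ until $o$ reaches the other end of $e$, or $q$ reaches the simplex of $\tau$ opposite $v$. The factor is at most $10\Phi$, and the two points now lie in disjoint simplices. Hence $|o-q|\ge\delta'$, as claimed.

Apply (16) with $R=\delta'$, and query again. If the query is still short at $s_0$, then the new $x$ is at distance at least $\delta'/2-s_0>s_0$ from every edge. The distance is then Euclidean, by (2).

In all, we call Algorithm 3 at most $O(\log J)$ times. This gives the stated query work and completes the proof of Theorem 1. ∎

## V.5 The Reduction from Set Disjointness

We realize in space the incidence graph used in [10, 21] to obtain conditional lower bounds for distance queries in graphs.

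**Proof of Theorem 3.** Let $S_1,\dots,S_m\subset\{1,\dots,p\}$ have total size $N$. We may assume $m,p\le N$. Set $h=100N$, and take the boxes
$$\begin{aligned}
A_i&=[2i,2i+1]\times[0,2p+2]\times[-1,0],\\
B_j&=[0,2m+2]\times[2j,2j+1]\times[h,h+1],\\
C_{ij}&=[2i,2i+1]\times[2j,2j+1]\times[0,h]\qquad(j\in S_i).
\end{aligned}$$
The boundary of their union has a triangulation $\mathcal T$ with $O(N)$ triangles and integer coordinates of size $O(N)$. In particular, $\Phi=N^{O(1)}$.

Let $x_i$ be the center of $A_i$. If $S_i$ meets $S_{i'}$, a path through two of the columns $C_{ij}$ shows that $\rho(x_i,x_{i'})\le2h+8N=208N$. Otherwise every path between them traverses at least four columns, and $\rho(x_i,x_{i'})\ge400N$. An answer with relative error $1/4$ distinguishes the two cases. ∎
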